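\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Uh}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\act}{\mathsf{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
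\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trc}{\operatorname{tr}^{\circ}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\ctm}{c_{\mathrm{top}-1}}

\title[Genus one invariants of instanton moduli]{Genus one invariants of instanton moduli as traces of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Tseng and Yan for the genus $1$ Gromov-Witten invariants of the instanton moduli space $\M(r,n)$ with one divisor insertion. Away from the vertex of the Uhlenbeck space, the genus $1$ virtual class is a trace of a genus $0$ correspondence. This trace is cyclic, so the Heisenberg relation evaluates it. The vertex contributes only a constant, which vanishes because $\M(r,n)$ is symplectic.

The argument is the same in every rank. In particular it reproves the formula of Iribar L\'opez, Pandharipande and Tseng for $\mathrm{Hilb}^n(\CC^2)$, on which the earlier proof depends. We also recover the degree $0$ invariants, by a telescoping sum.
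\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\part{Introduction}

The genus $0$ Gromov-Witten theory of the instanton moduli spaces $\M(r,n)$ is governed by representation theory. The quantum correction to multiplication by the tautological divisor is quadratic in Heisenberg operators. This was shown by Okounkov and Pandharipande \cite{OP} for the Hilbert schemes $\M(1,n)$, and by Maulik and Okounkov \cite{MO} in general.

In genus $1$, the divisor invariants of the Hilbert schemes were computed by Iribar L\'opez, Pandharipande and Tseng \cite{ILPT}. Starting from that result, Tseng and Yan \cite{TY} found and proved a formula in all ranks. The purpose of this paper is to deduce their formula directly from the genus $0$ theory, for all $r\geq1$ at once.

\section{Instanton moduli}
We collect the standard facts that will be used. The conventions are those of \cite{TY}. Cohomology and Chow groups have rational coefficients.

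\subsection{Framed sheaves and torus action}
Fix $r\geq1$. Let $\M_n=\M(r,n)$ parametrize torsion-free sheaves on $\PP^2$ of rank $r$ and $c_2=n$, trivialized along the line at infinity. It is a smooth symplectic variety of dimension $2rn$, namely the quotient by $\mathrm{GL}_n$ of the stable solutions of $[B_1,B_2]+IJ=0$ \cite[Chapter 2]{Nak}. The torus $\T=(\CC^*)^2\times(\CC^*)^r$ acts by
\[
(t_1,t_2;u)\cdot(B_1,B_2,I,J)=(t_1B_1,\,t_2B_2,\,Iu^{-1},\,t_1t_2uJ).
\]
Write $t_i=e^{\epsilon_i}$, $u_\alpha=e^{a_\alpha}$, and
\[
h=\epsilon_1+\epsilon_2,\qquad p=\epsilon_1\epsilon_2,\qquad a_{\alpha\beta}=a_\alpha-a_\beta,\qquad w_{ij}=i\epsilon_1+j\epsilon_2 .
\]
The symplectic form has weight $h$. Let $H$ be the equivariant first Chern class of the tautological bundle of rank $n$.

\subsection{Tangent weights}\label{sec:weights}
The $\T$-fixed points of $\M_n$ correspond to $r$-tuples of partitions $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^r)$ of total size $n$. Their number $p_r(n)$ is the coefficient of $z^n$ in $P(z)^r$, where $P(z)=\prod_{l\geq1}(1-z^l)^{-1}$. The tangent character at $\boldsymbol\lambda$ is
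\begin{equation}\label{eq:tangent}
\sum_{\alpha,\beta}\frac{u_\beta}{u_\alpha}E_{\lambda^\alpha\lambda^\beta},\qquad
E_{\lambda\mu}=V_\mu+t_1t_2V_\lambda^\vee-(1-t_1)(1-t_2)V_\lambda^\vee V_\mu,
\end{equation}
where $V_\lambda=\sum_{i\geq1}\sum_{j=1}^{\lambda_i}t_1^{1-i}t_2^{1-j}$. The weights of $E_{\lambda\lambda}$ are $w_{-l,a+1}$ and $w_{l+1,-a}$, where $a,l\geq0$ are the arm and leg of a box of $\lambda$. Hence \emph{no tangent weight is a multiple of $h$}.

\subsection{Gieseker-Uhlenbeck map}\label{sec:GU}
Let $\pi:\M_n\to\Uh_n$ be the projective morphism to the affine ADHM quotient. The subgroup
\[
\sG=\{(t,t;1)\}\subset\T
\]
contracts $\Uh_n$ to its vertex $0$. We put $\Uh_n^\circ=\Uh_n\setminus\{0\}$.

A point $\zeta\in\Uh_n$ is a framed vector bundle together with an effective cycle $\sum k_ix_i$ on $\CC^2$, with the $x_i$ distinct. We call $\{x_i\}$ the support of $\zeta$. The multiplicities $k_i$ define a stratification of $\Uh_n$. Addition of cycles gives finite equivariant morphisms $\Uh_m\times\CC^2\to\Uh_{m+k}$, $(\zeta,x)\mapsto\zeta+kx$.

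Let $\Quot_k$ be the reduced scheme of length $k$ quotients of $\mathcal O_{\CC^2}^{\oplus r}$ supported at the origin. It is irreducible of dimension $rk-1$ \cite{Bar,EL}, and the reduced fiber of $\pi$ over $\zeta$ is $\prod_i\Quot_{k_i}$. If $\phi(\zeta)$ denotes the dimension of this fiber, the stratum of $\zeta$ has dimension $2rn-2\phi(\zeta)$. Thus $\pi$ is semismall, $\dim\M_n\times_{\Uh_n}\M_n=2rn$, and
\begin{equation}\label{eq:decomposition}
R\pi_*\QQ[2rn]=\bigoplus_{\text{strata }S}\mathrm{IC}(\overline S),
\end{equation}
see \cite[Section 3]{Bar} and \cite[Section 5.1]{BFN}. The description of the fibers also gives the following count, for fixed $\zeta$:
\begin{equation}\label{eq:count}
\begin{gathered}
\dim\{(\cE,x)\mid \pi(\cE)=\zeta+kx\}=\phi(\zeta)+rk+1,\\
\text{and the part with $x$ in the support of $\zeta$ has smaller dimension.}
\end{gathered}
\end{equation}

\subsection{Baranovsky operators}\label{sec:Bar}
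For $k\geq1$, consider the triples
\[
(\cE',\cE,x)\in\M_{m+k}\times(\M_m\times\CC^2)
\]
such that $\cE'\subset\cE$ and $\cE/\cE'$ is supported at $x$. Those with $\cE$ locally free at $x$ form a variety $\fB^\circ$ of dimension $2rm+rk+1$. It is a locally trivial $\Quot_k$-bundle over an open subset of $\M_m\times\CC^2$. By \eqref{eq:count}, the remaining triples form a set of smaller dimension. Let $\fB$ be the closure of $\fB^\circ$.

Identify $H^*_\T(\M_m\times\CC^2)$ with $H^*_\T(\M_m)$. The cycle $[\fB]$ then defines an operator $\beta_{-k}:H_\T^*(\M_m)\to H_\T^*(\M_{m+k})$, and $(-1)^{rk}$ times its transpose defines an operator $\beta_k$ in the other direction. These are $\beta_{-k}(1)$ and $\beta_k(\mathsf{pt})$ in \cite{MO}. They satisfy Baranovsky's relation
\begin{equation}\label{eq:heis}
\beta_k\beta_{-k}-\beta_{-k}\beta_k=-rk,
\end{equation}
see \cite[Theorem 4.1]{Bar} and, for framed sheaves, \cite[Section 5.2]{BFN} and \cite[Chapter 12]{MO}.

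\section{Results}

\subsection{Gromov-Witten theory}
Let $\Mbar_{g,\ell}(\M_n,d)$ be the stack of stable maps of $H$-degree $d$. Since $\Uh_n$ is affine, each stable map lies in a fiber of $\pi$. This gives a proper morphism
\[
b:\Mbar_{g,\ell}(\M_n,d)\to\Uh_n .
\]
The vertex is the only $\T$-fixed point of $\Uh_n$. By the localization theorem \cite{EG}, pushforward from the vertex becomes invertible over the field of equivariant parameters. Its inverse defines
\[
\textstyle\int:A_*^\T(\Uh_n)\to\QQ(\epsilon_1,\epsilon_2,a_1,\dots,a_r),
\]
and the invariant defined by virtual localization is
\[
\langle H\rangle^{\M_n}_{1,1,d}=\int b_*\bigl(\ev_1^*H\cap[\Mbar_{1,1}(\M_n,d)]^{\vir}\bigr).
\]

Beyond the general properties of virtual classes, we use two facts. First, for $d>0$ the symplectic form gives a surjection from the obstruction sheaf to a trivial line bundle of weight $h$. Hence there is an equivariant reduced class, of dimension one more than the virtual dimension, with
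\begin{equation}\label{eq:reduced}
[\Mbar_{g,\ell}(\M_n,d)]^{\vir}=h\,[\Mbar_{g,\ell}(\M_n,d)]^{\mathrm{red}},
\end{equation}
see \cite[Section 4]{BMO} and, for arbitrary genus, \cite{KL}. Second, let $q$ be the Novikov variable and put $Q=(-1)^rq$. By \cite[Section 15.1]{MO}, quantum multiplication by $H$ is given by
\begin{equation}\label{eq:MO}
H\star_Q-H\cup=h\sum_{k\geq1}g_k(Q)\,\beta_{-k}\beta_k,\qquad
g_k(Q)=\frac{kQ^k}{1-Q^k}-\delta_{r,1}\frac{Q}{1-Q}.
\end{equation}

\subsection{Divisor insertion}
Put
\[
\F^+_{r,n}(Q)=\sum_{d\geq1}(-1)^{rd}Q^d\langle H\rangle_{1,1,d}^{\M_n},\qquad
\tau_{r,n}(Q)=\Tr_{H_\T^*(\M_n)}\bigl(H\star_Q-H\cup\bigr).
\]
Let $\sigma_{-1}(m)=\sum_{\delta\mid m}1/\delta$. Set $b_{r,0}=1$ and, for $m\geq1$,
\[
b_{r,m}=r\sigma_{-1}(m)+\frac{2p}{h}\sum_{1\leq\alpha<\beta\leq r}\ \sum_{\substack{i,j\geq1\\ ij=m}}\frac{w_{ij}}{w_{ij}^2-a_{\alpha\beta}^2}.
\]
The following statement is \cite[Theorem 1.1]{TY}.

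\begin{theorem}[Genus one, divisor insertion]\label{thm:main}
For all $r,n\geq1$,
\[
\F^+_{r,n}(Q)=-\frac{h}{24p}\sum_{m=0}^{n-1}b_{r,m}\,\tau_{r,n-m}(Q).
\]
\end{theorem}

The degree $0$ invariants are treated in Theorem \ref{thm:zero}.

\subsection{Strategy of proof}
We regard $\langle H\rangle_{1,1,d}^{\M_n}$ as a rational function of all the equivariant parameters, including $\epsilon_1$ and $\epsilon_2$. It is homogeneous of degree $0$, so its poles determine it up to a constant.

\subsubsection{Polar part}
A class supported at the vertex has a polynomial integral. All poles are therefore visible over $\Uh_n^\circ$, where $\sG$ acts with finite stabilizers. There the vector field generating $\sG$ makes the genus $1$ virtual class divisible by the Hodge class, which reduces it to genus $0$. The result is expressed through the classical integrals
\[
\Theta_m=\int_{\M_m\times\CC^2}\ctm(T_{\M_m\times\CC^2}),\qquad \Theta_m=0\text{ for }m<0 .
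\]

\begin{theorem}[Polar part]\label{thm:polar}
The coefficients of the power series
\[
\F^+_{r,n}(Q)-\frac{rh}{24}\sum_{k,s\geq1}k\,g_k(Q)\,\Theta_{n-sk}
\]
are rational numbers.
\end{theorem}

\subsubsection{Polynomial part}
These rational numbers vanish, as one sees by setting $h=0$. It then remains to evaluate $\Theta_m$, which is a sum over partitions.

\begin{remark}
The proof in \cite{TY} varies only the framing parameters. It finds the poles one at a time, from the invariant theory of $\Uh_n$ and an equivariant \'etale slice theorem. It finds the polynomial part from a limit of Givental's formula, controlled by stable envelopes and Baxter algebras. That limit is evaluated by the rank one theorem of \cite{ILPT}, which rests on the Gromov-Witten theory of families of local elliptic curves. None of these steps is needed here. Both proofs use \eqref{eq:MO} and an identity of Carlsson and Okounkov \cite{CO}.

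We take two ideas from \cite{TY}. One is that a trivial tangent direction produces a Hodge class, and hence a genus $0$ trace. It is used there to compute a single residue, and Proposition \ref{prop:genus} is a global version of it. The other is to pair tangent characters with their duals, as in \eqref{eq:cross}. The description of quantum corrections by Lagrangian correspondences is due to Braverman, Maulik and Okounkov \cite{BMO}. The proof of Lemma \ref{lem:heis} follows the pattern of Nakajima's proof of the Heisenberg relations \cite[Chapter 8]{Nak}.
\end{remark}

\part{The polar part}
The charge $n$ is fixed throughout this part.

\section{A trace on correspondences}
Let $Y,Y'$ be smooth $\T$-varieties with proper equivariant maps to $\Uh_n$. A \emph{correspondence} is a class in $A^\T_*(Y\times_{\Uh_n}Y')$. Correspondences are composed by refined intersection and pushforward, and they induce operators $H_\T^*(Y')\to H_\T^*(Y)$. We write $Y^\circ$ for the preimage of $\Uh_n^\circ$.

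Choose generators of $\mathcal O(\Uh_n)$ that are $\sG$-homogeneous of positive degree, and let $N$ be a common multiple of their degrees. Let $\sG'\subset\sG$ be the complement of the $N$-th roots of unity other than $1$. At each point of $\Uh_n^\circ$ some generator is a unit, so the equation $t\zeta=\zeta$ implies $t^N=1$. Therefore
\begin{equation}\label{eq:stab}
\{(t,\zeta)\in\sG'\times\Uh_n^\circ\mid t\zeta=\zeta\}=\{1\}\times\Uh_n^\circ\quad\text{as schemes.}
\end{equation}
Consider the morphism of smooth varieties
\[
\act:\sG'\times Y^\circ\to Y^\circ\times Y^\circ,\qquad (t,y)\mapsto(y,ty).
\]
It is equivariant for the trivial action of $\T$ on $\sG'$. By \eqref{eq:stab}, the preimage of $Y^\circ\times_{\Uh_n}Y^\circ$ is $\{1\}\times Y^\circ$. For $Z\in A_*^\T(Y\times_{\Uh_n}Y)$, the refined pullback $\act^!Z$ \cite[Section 8.1]{Ful} is thus a class on $Y^\circ$. We define
\[
\trc(Z)\in A_*^\T(\Uh_n^\circ)
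\]
to be its pushforward.

\begin{lemma}[Cyclicity]\label{lem:cyclic}
Let $Z\in A_*^\T(Y\times_{\Uh_n}Y')$, and let $Z'$ be a $\T$-invariant cycle on $Y'\times_{\Uh_n}Y$. Then $\trc(ZZ')=\trc(Z'Z)$.
\end{lemma}

\begin{proof}
Work over $\Uh_n^\circ$. Refined pullback is functorial and commutes with proper pushforward. So the two sides are obtained by pulling back $[\sG']\times Z\times Z'$ along
\[
j_1(t,y,y')=(t;\,y,y';\,y',ty)\quad\text{and}\quad j_2(t,y,y')=(t;\,y,ty';\,y',y)
\]
respectively, and pushing forward to $\Uh_n^\circ$. Let $\theta$ be the automorphism of the target that applies $t$ to the last two coordinates. It preserves $[\sG']\times Z\times Z'$, and $\theta j_2(t,y,y')=j_1(t,y,ty')$. The two pullbacks therefore differ by the substitution $y'\mapsto ty'$. Both are supported on $t=1$, where this substitution is the identity.
\end{proof}

\begin{lemma}[Trace of an automorphism]\label{lem:graph}
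Let $\gamma$ be an automorphism of $Y$ over $\Uh_n$ that has finite order and commutes with $\T$. Identify $\gamma$ with its graph. Then $\trc(\gamma)$ is the restriction to $\Uh_n^\circ$ of the pushforward of $\ctm(T_{Y^\gamma})\cap[Y^\gamma]$.
\end{lemma}

\begin{proof}
By \eqref{eq:stab}, the preimage of the graph under $\act$ is the smooth scheme $\{1\}\times(Y^\circ)^\gamma$. The vector field $\xi$ generating $\sG$ is $\T$-invariant, tangent to $Y^\gamma$, and nowhere zero on $Y^\circ$. The excess bundle is the cokernel of
\[
\mathcal O\oplus T_Y\to T_Y,\qquad(c,v)\mapsto c\xi+v-\gamma v,
\]
on $(Y^\circ)^\gamma$. This is $T_{Y^\gamma}/\mathcal O\xi$, whose Euler class is $\ctm(T_{Y^\gamma})$.
\end{proof}

\section{Reduction to genus zero}
For $d>0$, the coefficient of $q^d$ in $H\star_Q$ is induced by the correspondence
\[
\Gamma_d=(\ev_2,\ev_3)_*\bigl(\ev_1^*H\cap[\Mbar_{0,3}(\M_n,d)]^{\vir}\bigr)\in A^\T_{2rn-1}(\M_n\times_{\Uh_n}\M_n).
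\]

\begin{proposition}\label{prop:genus}
In $A_0^\T(\Uh_n^\circ)$ we have
\[
b_*\bigl(\ev_1^*H\cap[\Mbar_{1,1}(\M_n,d)]^{\vir}\bigr)\big|_{\Uh_n^\circ}=-\frac1{24}\trc(\Gamma_d).
\]
\end{proposition}

\begin{proof}
Put $X=\M_n^\circ$, so that $\Mbar_{g,\ell}(X,d)=b^{-1}(\Uh_n^\circ)$. The quotient $\overline X=[X/\sG]$ is a smooth Deligne-Mumford stack with projective coarse space. It inherits an action of $\T$, and all classes below are equivariant. Consider the $\sG$-torsor
\[
\rho:\Mbar_{g,\ell}(X,d)\to\cK_{g,\ell}:=[\Mbar_{g,\ell}(X,d)/\sG].
\]

\noindent\textbf{Step 1:} \emph{$\cK_{g,\ell}$ is open in the stack of stable maps to $\overline X$.}

Maps whose domain has no orbifold points form an open substack. A family of such maps consists of a line bundle $L$ on the family of curves and an equivariant map from its $\sG$-torsor to $X$. The substack $\cK_{g,\ell}$ is the degree $d$ part of the locus where $L$ is pulled back from the base. Suppose that $L$ is trivial on one fiber. That fiber lifts to $X$ and lies over a single point of $\Uh_n^\circ$, at which some homogeneous generator is nonzero. This generator trivializes a positive power $L^m$ on all nearby fibers. The $m$-torsion of the relative Picard space is unramified over the base, so its zero section is open. This proves the claim. In particular, $\cK_{g,\ell}$ carries the virtual class of maps to $\overline X$.

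\smallskip
\noindent\textbf{Step 2:} \emph{compare the virtual classes.}

The exact sequence $0\to\mathcal O\xrightarrow{\xi}T_X\to T_{\overline X}|_X\to0$ gives, for the universal map $f:C\to X$, a triangle
\[
R\Gamma(C,\mathcal O)\to R\Gamma(C,f^*T_X)\to R\Gamma(C,f^*T_{\overline X}).
\]
Its terms are dual to compatible obstruction theories for $\rho$, and for the source and target of $\rho$ over the stack of prestable curves. The map $\rho$ is smooth, and its obstruction bundle $H^1(C,\mathcal O)$ is the dual of the Hodge bundle, with trivial $\T$-action. So virtual pullback along $\rho$ is flat pullback times the Euler class of this bundle. Virtual pullback for compatible obstruction theories preserves virtual classes \cite{Man}. With $\lambda_1$ the Hodge class, we obtain
\begin{equation}\label{eq:compare}
[\Mbar_{0,3}(X,d)]^{\vir}=\rho^*[\cK_{0,3}]^{\vir},\qquad
[\Mbar_{1,1}(X,d)]^{\vir}=-\lambda_1\cap\rho^*[\cK_{1,1}]^{\vir}.
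\end{equation}

\noindent\textbf{Step 3:} \emph{cut the node.}

On $\Mbar_{1,1}$ we have $\lambda_1=\frac1{24}\mathrm{gl}_*[\Mbar_{0,3}]$, where $\mathrm{gl}$ glues the markings $2$ and $3$. The gluing axiom for $\overline X$ \cite[Section 5.3]{AGV} identifies the pullback of the genus $1$ virtual class along $\mathrm{gl}$ with the pullback of the genus $0$ virtual class along the diagonal. Restricted to $\cK_{1,1}$, it gives
\begin{equation}\label{eq:loop}
\lambda_1\cap[\cK_{1,1}]^{\vir}=\frac1{24}\mathrm{gl}_*\Bigl(\Delta_{\overline X}^![\cK_{0,3}]^{\vir}\big|_{\mathcal N}\Bigr).
\end{equation}
Here $\mathcal N\subset\cK_{0,3}\times_{\overline X\times\overline X}\overline X$ is the open substack on which the glued map lies in $\cK_{1,1}$.

The base change of $\Delta_{\overline X}$ along the smooth map $X\times X\to\overline X\times\overline X$ is $\sG\times X\to X\times X$, $(t,x)\mapsto(x,tx)$. So after pullback by $\rho$, the fiber product above parametrizes pairs $(f,t)$ with $\ev_3(f)=t\ev_2(f)$. The line bundle of the glued map has gluing parameter $t$ at the new node, so it is trivial exactly when $t=1$. By \eqref{eq:stab}, this is the open condition $t\in\sG'$. Pulling back \eqref{eq:loop} by $\rho$ and using \eqref{eq:compare}, we find
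\[
[\Mbar_{1,1}(X,d)]^{\vir}=-\frac1{24}\mathrm{gl}_*\,\act^![\Mbar_{0,3}(X,d)]^{\vir}.
\]
Now cap with $\ev_1^*H$ and push forward to $\Uh_n^\circ$.
\end{proof}

\section{The Heisenberg relation for cycles}
To compute $\trc(\Gamma_d)$, we need \eqref{eq:heis} and \eqref{eq:MO} as identities of correspondences.

\begin{lemma}[Faithfulness]\label{lem:faithful}
A class in $A^\T_{2rm}(\M_m\times_{\Uh_m}\M_m)$ is determined by its action on $H_\T^*(\M_m)$.
\end{lemma}

\begin{proof}
This group has the components of top dimension as a basis, so it is the top Borel-Moore homology of the fiber product. Since $\pi$ is semismall, that homology group is $\operatorname{End}(R\pi_*\QQ)$, compatibly with the action on $H^*(\M_m)$ \cite[Sections 8.6 and 8.9]{CG}. The summands in \eqref{eq:decomposition} are simple and pairwise non-isomorphic, so an endomorphism consists of one scalar for each summand. These scalars can be read off from the action on $H^*(\M_m)$, because $IH^0(\overline S)\neq0$. Finally, $\M_m$ has no odd cohomology, so $H^*(\M_m)$ is a quotient of $H_\T^*(\M_m)$.
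\end{proof}

Fix $k\geq1$. For $s\geq0$ put
\[
Y_s=\M_{n-sk}\times(\CC^2)^s\to\Uh_n,\qquad(\cE,x_1,\dots,x_s)\mapsto\pi(\cE)+kx_1+\dots+kx_s,
\]
with $Y_s$ empty if $sk>n$. Let $\se_s$ be the cycle on $Y_{s-1}\times_{\Uh_n}Y_s$ given by $\fB$ at the point $x_s$ and by the diagonal in $x_1,\dots,x_{s-1}$. Let $\sff_s$ be $(-1)^{rk}$ times its transpose. Let $\sigma_s$ interchange $x_s$ and $x_{s+1}$. On equivariant cohomology, $\se_s$, $\sff_s$ and $\sigma_s$ act as $\beta_{-k}$, $\beta_k$ and the identity.

\begin{lemma}\label{lem:heis}
For $s\geq1$ we have $\sff_s\se_s=\se_{s+1}\sigma_s\sff_{s+1}-rk\,[\Delta_{Y_s}]$ in $A_*^\T(Y_s\times_{\Uh_n}Y_s)$.
\end{lemma}

\begin{proof}
The points $x_1,\dots,x_{s-1}$ only contribute a diagonal factor, so we may take $s=1$. Put $m=n-k$. Then $R=\sff_1\se_1-\se_2\sigma_1\sff_2$ is a class of dimension $2rm+2$ on
\[
Y_1\times_{\Uh_n}Y_1=\{(\cE,x;\cE',y)\mid\pi(\cE)+kx=\pi(\cE')+ky\}.
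\]

We first show that $R$ vanishes on the locus $x\neq y$. There $\pi(\cE)=\zeta+ky$ and $\pi(\cE')=\zeta+kx$ for some $\zeta\in\Uh_{m-k}$. By \eqref{eq:count}, the part lying over the stratum of $\zeta$ has dimension
\[
2r(m-k)-2\phi(\zeta)+2\bigl(\phi(\zeta)+rk+1\bigr)=2rm+2,
\]
and the dimension drops if $x$ or $y$ is in the support of $\zeta$. It therefore suffices to work on the open set $V$ where $x\neq y$, $\cE$ is locally free at $x$, and $\cE'$ is locally free at $y$.

Over $V$, and up to the common sign $(-1)^{rk}$, the two terms of $R$ are pushforwards of intersection classes on the fiber products
\[
W_-=\{\cE\supset_x\cE_-\subset_y\cE'\}\quad\text{and}\quad W_+=\{\cE\subset_y\cE_+\supset_x\cE'\}.
\]
The subscript on an inclusion is the support of its cokernel. In each of the four inclusions the larger sheaf is locally free at that point, so all four are points of $\fB^\circ$.

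Either diagram identifies $\cE$ with $\cE'$ away from $x$ and $y$. Gluing $\cE|_{\PP^2\setminus x}$ to $\cE'|_{\PP^2\setminus y}$ gives $\cE_-$, and gluing $\cE|_{\PP^2\setminus y}$ to $\cE'|_{\PP^2\setminus x}$ gives $\cE_+$. This works in families. In both diagrams the inclusion near $x$ is $\cE'\subset\cE$ and the inclusion near $y$ is $\cE\subset\cE'$. Whether a family of inclusions factors through $\fB^\circ$ depends only on a neighborhood of the support of the cokernel. Hence $W_-\cong W_+$ as schemes over $V$.

Now $W_+$ is a $(\Quot_k\times\Quot_k)$-bundle over an open subset of $Y_2$. It is therefore reduced of the expected dimension $2rm+2$. Both intersection classes are thus fundamental classes \cite[Proposition 7.1]{Ful}, and $R|_V=0$.

It follows that $R$ comes from the locus $x=y$, which is $(\M_m\times_{\Uh_m}\M_m)\times\CC^2$. So $R=R'\times[\CC^2]$ for a class $R'$ of dimension $2rm$. By \eqref{eq:heis}, $R'$ acts on $H_\T^*(\M_m)$ as $-rk$. Lemma \ref{lem:faithful} gives $R'=-rk[\Delta_{\M_m}]$.
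\end{proof}

\section{Proof of Theorem \ref{thm:polar}}
Let $N_k=\se_1\sff_1\in A^\T_{2rn}(\M_n\times_{\Uh_n}\M_n)$, which acts as $\beta_{-k}\beta_k$. By \eqref{eq:reduced}, $\Gamma_d$ is $h$ times a class of dimension $2rn$. Since $H_\T^*(\M_n)$ is a free module, \eqref{eq:MO} and Lemma \ref{lem:faithful} give
\begin{equation}\label{eq:Gamma}
\sum_{d\geq1}q^d\,\Gamma_d=h\sum_{k\geq1}g_k(Q)N_k .
\end{equation}

Fix $k$. Let $\gamma_s=\sigma_1\cdots\sigma_{s-1}$, a cyclic permutation of $x_1,\dots,x_s$, with $\gamma_1$ the identity. It commutes with $\se_{s+1}$. By Lemmas \ref{lem:heis} and \ref{lem:cyclic},
\begin{align*}
\trc(\gamma_s\sff_s\se_s)&=\trc(\se_{s+1}\gamma_{s+1}\sff_{s+1})-rk\trc(\gamma_s)\\
&=\trc(\gamma_{s+1}\sff_{s+1}\se_{s+1})-rk\trc(\gamma_s),
\end{align*}
where $\trc(\gamma_s)$ is taken on $Y_s$. The left side is $\trc(N_k)$ for $s=1$, by Lemma \ref{lem:cyclic}, and it is zero for $sk>n$. Hence
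\begin{equation}\label{eq:trN}
\trc(N_k)=-rk\sum_{s\geq1}\trc(\gamma_s).
\end{equation}

The fixed locus of $\gamma_s$ in $Y_s$ is $\M_{n-sk}\times\CC^2$. Let $\theta_{k,s}\in A_1^\T(\Uh_n)$ be the pushforward of its class $\ctm$, so that $\int\theta_{k,s}=\Theta_{n-sk}$. By Lemma \ref{lem:graph}, $\theta_{k,s}$ restricts to $\trc(\gamma_s)$. Proposition \ref{prop:genus}, \eqref{eq:Gamma} and \eqref{eq:trN} now show that every coefficient of
\[
\sum_{d\geq1}q^d\,b_*\bigl(\ev_1^*H\cap[\Mbar_{1,1}(\M_n,d)]^{\vir}\bigr)-\frac{rh}{24}\sum_{k,s\geq1}k\,g_k(Q)\,\theta_{k,s}
\]
is a class in $A_0^\T(\Uh_n)$ that vanishes on $\Uh_n^\circ$. By excision, it comes from $A_0^\T(\{0\})=\QQ$. Applying $\int$ proves the theorem.\qed

\part{The polynomial part}

\section{Vanishing of the constant}

\begin{proposition}\label{prop:product}
We have
\[
\sum_{n\geq1}\F^+_{r,n}(Q)z^n=-\frac1{24}\cdot\frac{\sum_{m\geq0}\Theta_mz^m}{P(z)^r}\cdot\sum_{n\geq1}\tau_{r,n}(Q)z^n .
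\]
\end{proposition}

\begin{proof}
The map $\ev_1$ is proper. So by \eqref{eq:reduced}, each coefficient of $\F^+_{r,n}$ is $h$ times the integral of a non-localized equivariant class on $\M_n$. By fixed point localization and Section \ref{sec:weights}, such an integral has no pole along $h=0$. Neither has $\Theta_m$. The series in Theorem \ref{thm:polar} therefore vanishes at $h=0$. Its coefficients are constants, so it is zero:
\begin{equation}\label{eq:F}
\F^+_{r,n}=\frac{rh}{24}\sum_{k,s\geq1}k\,g_k\,\Theta_{n-sk}.
\end{equation}

Write $\Tr_n$ for the trace on $H_\T^*(\M_n)$. By \eqref{eq:heis},
\[
\Tr_n(\beta_{-k}\beta_k)=\Tr_{n-k}(\beta_k\beta_{-k})=\Tr_{n-k}(\beta_{-k}\beta_k)-rk\,p_r(n-k).
\]
Iterating and using \eqref{eq:MO}, we get
\begin{equation}\label{eq:tau}
\tau_{r,n}=-rh\sum_{k,s\geq1}k\,g_k\,p_r(n-sk).
\end{equation}
Put $\Phi=rh\sum_{k,s\geq1}k\,g_k\,z^{sk}$. The generating series of \eqref{eq:F} and \eqref{eq:tau} are $\frac1{24}\Phi\sum_m\Theta_mz^m$ and $-\Phi P^r$, and the claim follows.
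\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By Proposition \ref{prop:product}, it remains to prove the identity
\begin{equation}\label{eq:goal}
P(z)^{-r}\sum_{m\geq0}\Theta_mz^m=\frac hp\sum_{m\geq0}b_{r,m}z^m .
\end{equation}
The sums involved also occur in the degree $0$ calculation of \cite{TY}, where they are evaluated with Ramanujan's ${}_1\psi_1$ summation. We use a telescoping sum instead.

\subsection{Sums over partitions}
For a function $f$ of several partitions, let $\Av(f)$ be its average when the partitions are independent and $\lambda$ has probability $z^{|\lambda|}/P(z)$. Let $S(\boldsymbol\lambda)$ be the sum of the reciprocals of the tangent weights at $\boldsymbol\lambda$. By localization, the left side of \eqref{eq:goal} is $h/p+\Av(S)$.

Following \eqref{eq:tangent}, write $S=\sum_\alpha S_\alpha+\sum_{\alpha<\beta}S_{\alpha\beta}$. Here $S_\alpha$ comes from the term $(\alpha,\alpha)$, and $S_{\alpha\beta}$ from the terms $(\alpha,\beta)$ and $(\beta,\alpha)$. Let $\chi$ run over the weights of $E_{\lambda\lambda}$ and let $v$ be a variable. By \cite[Corollary 1]{CO},
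\begin{equation}\label{eq:CO}
\sum_\lambda z^{|\lambda|}\prod_\chi\Bigl(1+\frac v\chi\Bigr)=P(z)^{\omega},\qquad\omega=\frac{(\epsilon_1+v)(\epsilon_2+v)}{p}.
\end{equation}
The coefficient of $v$ gives
\begin{equation}\label{eq:same}
\Av(S_\alpha)=\frac hp\log P(z)=\frac hp\sum_{m\geq1}\sigma_{-1}(m)z^m .
\end{equation}

Next, $E_{\mu\lambda}^\vee=(t_1t_2)^{-1}E_{\lambda\mu}$, and dualizing changes the sign of each weight. Hence
\begin{equation}\label{eq:cross}
S_{\alpha\beta}=\sum_{i,j\in\ZZ}\frac{\nu_{ij}(\lambda^\alpha,\lambda^\beta)}{w_{ij}-a_{\alpha\beta}},\quad\text{where}\quad
\sum_{i,j\in\ZZ}\nu_{ij}(\lambda,\mu)\,t_1^it_2^j=\Bigl(1-\frac1{t_1t_2}\Bigr)E_{\lambda\mu}.
\end{equation}

\subsection{A telescoping sum}
Put $\varepsilon_{ij}=1$ if $i,j>0$, put $\varepsilon_{ij}=-1$ if $i,j<0$, and put $\varepsilon_{ij}=0$ otherwise. With $n(\lambda)=\sum_l(l-1)\lambda_l$, let
\[
\kappa_i(\lambda,\mu)=\tfrac i2\bigl(|\lambda|-|\mu|\bigr)-n(\lambda)-n(\mu).
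\]
Theorem \ref{thm:main} needs only the case $\eta=0$ of the next lemma. The formal parameter $\eta$ will be used in degree $0$.

\begin{lemma}\label{lem:telescope}
For all $i,j\in\ZZ$ we have $\Av(e^{\eta\kappa_i}\nu_{ij})/\Av(e^{\eta\kappa_i})=\varepsilon_{ij}\,(ze^{\eta/2})^{ij}$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\Av'$ be the average reweighted by $e^{\eta\kappa_i}$. For $\Av'$, the differences $\mu_l-\mu_{l+1}$ and $\lambda_l-\lambda_{l+1}$, $l\geq1$, are independent geometric variables, with respective ratios
\[
z_l=z^le^{\eta l(1-i-l)/2}\quad\text{and}\quad z_l'=z^le^{\eta l(1+i-l)/2}.
\]
These formulas give $z_0=z_0'=1$ and $z'_{l+i}=cz_l$, where $c=(ze^{\eta/2})^i$. Put $x=t_1^{-1}$, $y=t_2^{-1}$, and
\[
F_l=\prod_{e\geq l}\frac{1-z_e}{1-yz_e},\qquad F'_l=\prod_{e\geq l}\frac{1-z'_e}{1-z'_e/y}.
\]
Then $F_0=F_0'=0$, while $F_l=\Av'(y^{\mu_l})$ and $F_l'=\Av'(y^{-\lambda_l})$ for $l\geq1$.

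Let $D_\mu=1-(1-x)(1-y)V_\mu=(1-x)\sum_{l\geq0}x^ly^{\mu_{l+1}}$. The definition of $E_{\lambda\mu}$ reads
\begin{equation}\label{eq:ED}
(1-xy)E_{\lambda\mu}=\Omega-\Omega D_\mu D_\lambda^\vee,\qquad
\Omega=\frac{1-xy}{(1-x)(1-y)}=\frac1{1-y}+\sum_{l\geq1}x^l .
\end{equation}
We have
\begin{align*}
\Av'(\Omega D_\mu)&=\sum_{l\geq0}x^l\,\frac{F_{l+1}-yF_l}{1-y}=\sum_{l\geq0}x^l\,\frac{F_{l+1}}{1-yz_l},\\
\Av'(D_\lambda^\vee)&=\sum_{m\geq0}x^{-m}(F'_{m+1}-F'_m)=\sum_{m\geq0}x^{-m}\,\frac{(1-1/y)z'_mF'_{m+1}}{1-z'_m/y}.
\end{align*}
The coefficient of $x^{-i}$ in the product is a sum over $l,m\geq0$ with $m=l+i$. For such a pair $z'_m=cz_l$, and so
\[
(1-yz_l)(1-z'_m/y)-(1-z_l)(1-z'_m)=(1-y/c)(1-1/y)z'_m .
\]
This coefficient is therefore
\[
\sum_{m=l+i}\frac{F_{l+1}F'_{m+1}-F_lF'_m}{1-y/c}=\frac1{1-y/c},
\]
because $F_lF'_m$ vanishes for the first pair and tends to $1$ in the $z$-adic topology.

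By \eqref{eq:ED}, $\sum_j\Av'(\nu_{ij})t_2^j$ is the coefficient of $x^{-i}$ in $\Omega$ minus $1/(1-y/c)$. Expand this in powers of $z$. We get $\sum_{j>0}c^jt_2^j$ if $i>0$, zero if $i=0$, and $-\sum_{j<0}c^jt_2^j$ if $i<0$.
\end{proof}

By \eqref{eq:cross} and Lemma \ref{lem:telescope} at $\eta=0$,
\begin{equation}\label{eq:C}
\Av(S_{\alpha\beta})=\sum_{i,j\in\ZZ}\frac{\varepsilon_{ij}z^{ij}}{w_{ij}-a_{\alpha\beta}}
=\sum_{i,j\geq1}\frac{2w_{ij}}{w_{ij}^2-a_{\alpha\beta}^2}\,z^{ij}=:\mathcal C_{\alpha\beta}(z).
\end{equation}
Adding $h/p$, the $r$ terms \eqref{eq:same}, and the terms \eqref{eq:C} for $\alpha<\beta$ gives \eqref{eq:goal}. This completes the proof of Theorem \ref{thm:main}.\qed

\part{Degree zero invariants}
This part is not needed for Theorem \ref{thm:main}. It shows that Lemma \ref{lem:telescope} also gives the remaining invariants, which are computed in \cite{TY} by cutting and regluing boundaries of Young diagrams.

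\section{The formula}
Put $E_2=\sum_{k\geq1}\frac{kz^k}{1-z^k}$ and $E_3=\sum_{k\geq1}\frac{k^2z^k}{1-z^k}$, and let
\[
\overline H_\alpha=\Bigl(a_\alpha+\frac h2\Bigr)E_2-\frac h2E_3 .
\]
The following statement is \cite[Theorem 10.1]{TY}.

\begin{theorem}\label{thm:zero}
For all $r\geq1$,
\begin{multline*}
\sum_{n\geq1}z^n\langle H\rangle_{1,1,0}^{\M_n}=-\frac{P^r}{24}\Bigl[\Bigl(\sum_\alpha\overline H_\alpha\Bigr)\Bigl(\frac hp+\frac{rh}p\log P+\sum_{\alpha<\beta}\mathcal C_{\alpha\beta}\Bigr)\\
+\sum_{\alpha<\beta}\frac{a_\alpha+a_\beta+h}{2}\,z\frac{d\mathcal C_{\alpha\beta}}{dz}\Bigr].
\end{multline*}
\end{theorem}

\begin{proof}
For constant maps, $\langle H\rangle_{1,1,0}^{\M_n}=-\frac1{24}\int_{\M_n}H\,\ctm(T_{\M_n})$. The restriction of $H$ to $\boldsymbol\lambda$ is $\sum_\alpha H_\alpha$, where
\[
H_\alpha=a_\alpha|\lambda^\alpha|-\epsilon_1n(\lambda^\alpha)-\epsilon_2n((\lambda^\alpha)')
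\]
and the prime denotes transposition. Put $\Cov(f,g)=\Av(fg)-\Av(f)\Av(g)$. The series in question is then $-\frac{P^r}{24}\bigl(\Av(H)\Av(S)+\Cov(H,S)\bigr)$. We found $\Av(S)$ in Section \ref{sec:proof}, and independence gives
\[
\Cov(H,S)=\sum_\alpha\Cov(H_\alpha,S_\alpha)+\sum_{\alpha<\beta}\Cov(H_\alpha+H_\beta,S_{\alpha\beta}).
\]

Inserting $|\lambda|$ in the sum \eqref{eq:CO} multiplies it by $\omega E_2$. By \cite[Corollary 3]{CO}, inserting $-\epsilon_1n(\lambda)-\epsilon_2n(\lambda')$ multiplies it by $\frac h2\omega(E_2-E_3)$. As in \cite[Section 1]{ILPT}, the coefficients of $v^0$ and $v^1$ give
\[
\Av(H_\alpha)=\overline H_\alpha,\qquad\Cov(H_\alpha,S_\alpha)=\frac hp\,\overline H_\alpha .
\]

Now let $\lambda=\lambda^\alpha$ and $\mu=\lambda^\beta$. In the $(i,j)$ term of \eqref{eq:cross}, use the identity
\[
H_\alpha+H_\beta=\frac{a_\alpha+a_\beta}2\bigl(|\lambda|+|\mu|\bigr)+\epsilon_1\kappa_i(\lambda,\mu)+\epsilon_2\kappa_j(\lambda',\mu')-\frac{w_{ij}-a_{\alpha\beta}}2\bigl(|\lambda|-|\mu|\bigr).
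\]
The last summand cancels the denominator, and its total contribution is zero because $\sum_{i,j}\nu_{ij}=0$. Differentiating Lemma \ref{lem:telescope} in $z$ and in $\eta$ gives
\[
\Cov(|\lambda|+|\mu|,\nu_{ij})=ij\,\varepsilon_{ij}z^{ij},\qquad\Cov(\kappa_i(\lambda,\mu),\nu_{ij})=\tfrac12\,ij\,\varepsilon_{ij}z^{ij}.
\]
Since $\nu_{ij}(\lambda,\mu)=\nu_{ji}(\lambda',\mu')$, the second formula also holds with $\kappa_j(\lambda',\mu')$ in place of $\kappa_i(\lambda,\mu)$. Summing over $i$ and $j$, we obtain
\[
\Cov(H_\alpha+H_\beta,S_{\alpha\beta})=\frac{a_\alpha+a_\beta+h}2\,z\frac{d\mathcal C_{\alpha\beta}}{dz},
\]
and the theorem follows.
\end{proof}

\end{document}
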